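\documentclass[aps,nofootinbib,twocolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{tikz}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{{\rm C}}
\newcommand{\qQ}{{\rm Q}}
\newcommand{\nS}{{\rm NS}}
\newcommand{\tT}{{\rm T}}
\newcommand{\Gs}{\Gamma^*}
\newcommand{\Gc}{\overline{\Gamma^*}}
\newcommand{\bA}{\bar A}
\newcommand{\bB}{\bar B}
\newcommand{\bX}{\bar X}
\newcommand{\bY}{\bar Y}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Entropy vectors do certify nonclassicality in line-like causal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The entropy vector method tests a causal explanation using only the Shannon entropies of the subsets of the observed variables. Weilenmann and Colbeck concluded that in line-like causal structures, which include the bipartite Bell structure, no function of these entropies tells classical and quantum common causes apart. Their argument rests on the convexity of the closed set of achievable entropy vectors.

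Here we show that this set is not convex and that the conclusion fails. In the Bell structure, and in every longer line, the closed classical, quantum and no-signalling sets are all different. We derive a nonlinear entropic inequality, valid for all alphabet sizes, and find its asymptotically optimal coefficient in each of the three theories. Every correlation that violates the CHSH inequality violates the classical bound after local processing, with no post-selection. In networks without loops, entropy vectors reveal a gap between classical and quantum correlations whenever there is one. We also show how much of the earlier claim survives: a fixed number of private random bits at each node of a line makes every no-signalling entropy vector exactly classical.
\end{abstract}

\maketitle

\section{Introduction}

Observed correlations constrain the causes behind them, but the constraints depend on the physics of those causes. Bell's theorem~\cite{Bell} is the standard example: two parties who share an entangled state can produce statistics that no shared random variable explains. The same comparison can be made for any arrangement of causes~\cite{Fritz2012,HLP}. It is usually hard to carry out with probabilities, because the description of the classical set grows rapidly with the number of values the variables can take.

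Entropies give a description whose size does not depend on the alphabets. Braunstein and Caves~\cite{BC} found entropic inequalities that quantum correlations violate in a Bell experiment. Chaves~\cite{Chaves2013} showed that every violation of the CHSH inequality~\cite{CHSH} leads to a violation of one of them after mixing with a classical distribution. These inequalities involve post-selection, since their terms are entropies conditioned on particular values of the settings. The \emph{entropy vector method}~\cite{FritzChaves,CLG,CMG,review} uses only the joint entropies of the observed variables, and so applies to every causal structure.

Weilenmann and Colbeck~\cite{linelike} studied this method in the line-like causal structures $P_n$, of which $P_4$ is the Bell structure. Their Theorem~1 states that the closures of the classical and quantum sets of entropy vectors agree for all $n$. They inferred that no function of the entropy vector certifies nonclassicality in these structures, and that in $P_4$ none detects post-quantum correlations either. Later work has taken this as its starting point. It has turned to other causal structures~\cite{nonshan}, to other theories and post-selection~\cite{gpt}, and to Tsallis entropies~\cite{Tsallis}.

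In this paper we prove that the closures are different for every $n\geq4$. The argument of~\cite{linelike} realises one vector on each extremal ray of an outer approximation and then appeals to convexity. Convexity is also asserted in~\cite[Sec.~II\,B]{review}, and for all causal structures and theories in~\cite[Theorem~1]{gpt}. We give an elementary counterexample with three observed variables. What the argument of~\cite{linelike} establishes is that the \emph{convex hulls} agree, which rules out linear certificates. We construct a nonlinear one and determine its classical, quantum and no-signalling bounds to leading order.

Several earlier ideas enter our construction. Mixing a box with a perfectly correlated classical one is the device of~\cite{Chaves2013}. Entropies can force a distribution to be rigid, as Zhang and Yeung showed for three pairwise independent variables each determined by the other two~\cite{ZY}; see also~\cite{Matus}. Kaced and Romashchenko~\cite{KR} showed that an independence that holds exactly can have entropic consequences that are lost when it holds only in the limit. Here we use rigidity to make the entropy vector sensitive to the settings at which rare errors occur. This does the job that post-selection does in~\cite{BC}.

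\section{The entropy vector method}\label{sec:method}

Observed variables take values in finite sets of arbitrary size. Logarithms are to base 2, $H$ is the Shannon entropy, $I$ is the mutual information, and $h$ is the binary entropy function. The entropy vector ${\bf H}(P)\in\mathbb{R}^{2^n-1}$ of a distribution $P$ on $n$ variables lists the entropies of their non-empty subsets.

By a \emph{network} $G$ we mean a causal structure with two generations: unobserved sources, and observed nodes that are their children. We consider three theories $\tT\in\{\cC,\qQ,\nS\}$ and write $\cP(G^\tT)$ for the corresponding set of observed distributions.
\begin{itemize}
\item In $G^\cC$ the sources are independent random variables. Each observed node is a function of its parents and of private randomness.
\item In $G^\qQ$ each source independently prepares a quantum state with one subsystem per child. Each observed node is the outcome of a measurement on the subsystems it receives.
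\item In $G^\nS$ we require only that two disjoint sets of observed nodes be independent whenever they have no parent in common.
\end{itemize}
Then $\cP(G^\cC)\subseteq\cP(G^\qQ)\subseteq\cP(G^\nS)$. Each set is preserved when an observed variable is replaced by a function of itself. As in~\cite{linelike}, we define
\[
\Gs(G^\tT):=\{{\bf H}(P):P\in\cP(G^\tT)\}
\]
and denote its closure by $\Gc(G^\tT)$.

The line-like structure $P_n$ is shown in Figure~\ref{fig:line}. In $P_4$ we call the observed nodes $A,X,Y,B$, in this order. The conditions defining $P_4^\nS$ are
\begin{equation}\label{eq:ns}
I(A:YB)=I(AX:B)=0.
\end{equation}
A distribution is in $\cP(P_4^\tT)$ exactly when $A$ and $B$ are independent and the \emph{box} $P_{XY|AB}$ is local, quantum or no-signalling, respectively~\cite{Fritz2012,linelike}. We then call it a $\tT$-box.

\begin{figure}
\centering
\begin{tikzpicture}[>=stealth,obs/.style={draw,circle,inner sep=1.5pt}]
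\node[obs] (1) at (0,0) {$X_1$};
\node[obs] (2) at (1.6,0) {$X_2$};
\node[obs] (3) at (3.2,0) {$X_3$};
\node at (4.4,0.4) {$\cdots$};
\node[obs] (n) at (6.4,0) {$X_n$};
\node (a) at (0.8,1) {$C_1$};
\node (b) at (2.4,1) {$C_2$};
\node (c) at (5.6,1) {$C_{n-1}$};
\draw[->] (a)--(1); \draw[->] (a)--(2);
\draw[->] (b)--(2); \draw[->] (b)--(3);
\draw[->] (c)--(n); \draw[->] (c)--(5,0.25);
\end{tikzpicture}
\caption{The network $P_n$, with observed nodes circled. For $n=4$ the outer nodes act as the settings of a Bell experiment and the inner nodes as its outcomes.}
\label{fig:line}
\end{figure}

We use Pinsker's and Fano's inequalities~\cite{CT}, and two simple facts. First, a most likely value of $V$ has probability at least $2^{-H(V)}$. Second, the best guess of a bit $U$ from $V$ is wrong with probability at most $H(U|V)/2$, because $h(\delta)\geq2\delta$ on $[0,\frac12]$.

For any variable $V$ we fix a most likely value, and let $\bar V$ be the bit that is $0$ when $V$ takes this value and $1$ otherwise. The following lemma is a robust form of Shannon's bound~\cite{Shannon} that a ciphertext hiding a non-constant message must carry at least one bit.

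\begin{lemma}\label{lem:pad}
Let $A$, $W$ and $X$ be jointly distributed, with $A$ independent of $W$, and let $p_A:=\Pr[\bA=1]$. Then
\begin{equation}\label{eq:pad1}
H(A)\leq H(A|XW)+I(A:X)+h(p_A)+p_AH(W).
\end{equation}
If $\nu:=\min\{p_A,1-p_A\}>0$, then for all $x$ and all $a\in\{0,1\}$,
\begin{gather}
\big|\Pr[X=x|\bA=a]-\Pr[X=x]\big|\leq\sqrt{I(A:X)/\nu},\label{eq:pad2}\\
\Pr[X=x]\leq\frac12+\frac{H(A|XW)}{4\nu}+\sqrt{I(A:X)/\nu}.\label{eq:pad3}
\end{gather}
\end{lemma}

\begin{proof}
We have $H(A)=H(A|XW)+I(A:X)+I(A:W|X)$ and $I(A:W|X)\leq H(\bA)+I(A:W|X\bA)$. The event $\bA=0$ contributes nothing to the last term, since it fixes $A$. The event $\bA=1$ contributes at most $p_AH(W|\bA=1)=p_AH(W)$. This gives~\eqref{eq:pad1}.

The relative entropy of $P_{X|\bA=a}$ with respect to $P_X$ is at most $I(\bA:X)/\nu\leq I(A:X)/\nu$. Pinsker's inequality then gives~\eqref{eq:pad2}.

Let $g(X,W)$ be the best guess of $\bA$. If $X=x$ and $\bA=a$, then either $g(x,W)=a$ or the guess is wrong. Since $W$ is independent of $\bA$,
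\begin{multline*}
\Pr[X=x|\bA=a]\leq\Pr[g(x,W)=a]\\
+\Pr[g(X,W)\neq\bA|\bA=a].
\end{multline*}
Summed over $a$, the right-hand side is at most $1+H(A|XW)/(2\nu)$. Together with~\eqref{eq:pad2} this gives~\eqref{eq:pad3}.
\end{proof}

\begin{proposition}\label{prop:nonconvex}
The set $\Gc(P_3^\tT)$ is not convex, in any of the three theories.
\end{proposition}

\begin{proof}
Let $X_1$ and $X_3$ be independent uniform bits and let $X_2=X_1\oplus X_3$. This distribution is classical. Its entropy vector $d$ assigns $1$ to single variables and $2$ to all larger sets. The zero vector is classical too.

Suppose that $td$, with $0<t<1$, is a limit of entropy vectors of distributions in which $X_1$ and $X_3$ are independent. Apply Lemma~\ref{lem:pad} with $(A,X,W)=(X_1,X_2,X_3)$. Along the sequence, $H(A|XW)$ and $I(A:X)$ tend to $0$, while $H(A)$, $H(X)$ and $H(W)$ tend to $t$. By~\eqref{eq:pad1}, $p_A$ stays bounded away from $0$. Since $t<1$, eventually $p_A<\frac12$. By~\eqref{eq:pad3}, every value of $X$ then has probability at most $\frac12+o(1)$. Hence $H(X)\geq1-o(1)$, a contradiction.
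\end{proof}

Without causal constraints, the closed set of entropy vectors is a convex cone~\cite{ZY}. The proof scales a vector by switching on many copies of a distribution with small probability. The switch has negligible entropy, but every variable sees it, so exact independence is lost. Proposition~\ref{prop:nonconvex} shows that this cannot be repaired: imposing the causal constraints and taking the closure do not commute.

\section{Line-like causal structures}\label{sec:line}

The failure of convexity leaves room for the three theories to differ. Our main result is that they do.

\begin{theorem}\label{thm:main}
For every $n\geq4$,
\[
\Gc(P_n^\cC)\subsetneq\Gc(P_n^\qQ)\subsetneq\Gc(P_n^\nS).
\]
\end{theorem}

For $n\leq3$ the sets of distributions already agree (see Theorem~\ref{thm:networks} below), so the range of $n$ is optimal. We first treat $n=4$, for which we prove a quantitative statement. Set
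\[
p:=1-\frac1{\sqrt2},\qquad L:=h'(p)=\log(1+\sqrt2),
\]
and define three functions of the entropy vector:
\begin{align*}
S:={}&H(X|AY)+H(Y|XB)-H(A)-H(B),\\
M:={}&H(X|AYB),\\
D:={}&|H(A)-h(p)|+|H(B)-h(p)|+|H(X)-1|\\
&+|H(Y)-1|+I(A:X)+I(Y:B).
\end{align*}
All three vanish for the classical distribution
\begin{equation}\label{eq:base}
X=A\oplus R,\qquad Y=B\oplus R,
\end{equation}
where $A$, $B$ and $R$ are independent bits, $R$ is uniform, and $\Pr[A=1]=\Pr[B=1]=p$. We ask how large $S$ can be near this point. For $\mu>0$, let $f_\tT(\mu)$ be the supremum of $S$ over all distributions in $\cP(P_4^\tT)$, with any alphabets, for which $M\leq\mu$ and $D\leq\mu^2$.

\begin{theorem}\label{thm:sharp}
As $\mu\to0$,
\begin{equation}\label{eq:sharp}
f_\tT(\mu)=\big(2L\kappa_\tT+o(1)\big)\frac{\mu}{\log(1/\mu)},
\end{equation}
where
\[
\kappa_\cC=\frac1{\sqrt2},\quad
\kappa_\qQ=\frac{\sqrt2-1+\sqrt{2\sqrt2-1}}{2},\quad
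\kappa_\nS=1.
\]
\end{theorem}

The three coefficients $2L\kappa_\tT$ are approximately $1.80$, $2.25$ and $2.54$. They arise as follows. When $M$ and $D$ are small and $S\geq0$, the four variables are forced to be nearly binary and to satisfy $X\oplus Y=A\oplus B$ up to rare errors. The quantity $M$ bounds the total probability of an error. The quantity $S$ records where the errors occur, because flipping a biased bit raises its entropy if the flip happens at the likely value and lowers it otherwise. The value of $p$ is chosen so that the resulting constraint on the errors is exactly the CHSH inequality.

To make this precise, let $q$ be a box with inputs and outputs in $\{0,1\}$, and define
\[
e_{ab}:=q(x\neq y|a,b),\qquad w_{ab}:=\pi_a\pi_be_{ab},
\]
where $\pi_0=1-p$ and $\pi_1=p$. If the $e_{ab}$ are not all zero, set
\[
\rho(q):=\frac{w_{00}-w_{11}}{w_{00}+w_{01}+w_{10}+w_{11}}.
\]

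\begin{lemma}\label{lem:ratio}
The supremum of $\rho$ over $\tT$-boxes is $\kappa_\tT$. Moreover, $\rho(q)>\kappa_\cC$ if and only if $q$ violates the CHSH inequality
\begin{equation}\label{eq:chsh}
e_{00}\leq e_{01}+e_{10}+e_{11}.
\end{equation}
\end{lemma}

\begin{proof}
Let $r:=p/(1-p)=\sqrt2-1$, so that $(1+r)^2=2$ and $1-r^2=2r$. Then $w_{ab}=\frac12r^{a+b}e_{ab}$, and $\rho\leq\kappa$ is equivalent to
\begin{equation}\label{eq:kappa}
(1-\kappa)e_{00}\leq\kappa r(e_{01}+e_{10})+(1+\kappa)r^2e_{11}.
\end{equation}

For $\kappa=1/\sqrt2$ all coefficients in~\eqref{eq:kappa} equal $r/\sqrt2$, so~\eqref{eq:kappa} becomes~\eqref{eq:chsh}. Local boxes obey~\eqref{eq:chsh}: for deterministic outputs, $x_0\neq y_0$ implies $x_0\neq y_1$, $x_1\neq y_1$ or $x_1\neq y_0$. Equality holds for $x_0=1$ and $x_1=y_0=y_1=0$.

For a quantum box we may enlarge the Hilbert spaces so that the state $\psi$ is pure and the measurements are given by $\pm1$-valued observables $\hat X_a$ and $\hat Y_b$. Then $\|(\hat X_a-\hat Y_b)\psi\|^2=4e_{ab}$, and the triangle inequality gives
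\[
\sqrt{e_{00}}\leq\sqrt{e_{01}}+\sqrt{e_{10}}+\sqrt{e_{11}}.
\]
Put $u:=1/(\kappa r)$ and $z:=1/((1+\kappa)r^2)$. By the Cauchy--Schwarz inequality,
\[
e_{00}\leq(2u+z)\Big(\frac{e_{01}+e_{10}}u+\frac{e_{11}}z\Big).
\]
Thus~\eqref{eq:kappa} holds if $(1-\kappa)(2u+z)=1$. This equation simplifies to $\kappa^2=r(1+\kappa)$, whose positive root is $\kappa_\qQ$.

To approach this value, measure $(|00\rangle+|11\rangle)/\sqrt2$ in real bases rotated by angles $\alpha_a$ and $\beta_b$, so that $e_{ab}=\sin^2(\alpha_a-\beta_b)$. With $\kappa=\kappa_\qQ$, choose
\[
(\beta_0,\alpha_1,\beta_1,\alpha_0)=t\,(0,\,u,\,u+z,\,2u+z).
\]
As $t\to0$, the vector $(e_{00},e_{01},e_{10},e_{11})/t^2$ tends to $((2u+z)^2,u^2,u^2,z^2)$, which saturates~\eqref{eq:kappa}.

Finally, $\rho\leq1$ always. Equality holds for the Popescu--Rohrlich box~\cite{PR} with $x\oplus y=(1\oplus a)(1\oplus b)$.
\end{proof}

We now perturb~\eqref{eq:base} with a box $q$. In addition to $q$, let the central source distribute the uniform bit $R$ and an independent bit $F$ with $\Pr[F=1]=\lambda$. The parties feed $A$ and $B$ into the box, obtain $x$ and $y$, and output
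\begin{equation}\label{eq:plambda}
X=A\oplus R\oplus Fx,\qquad Y=B\oplus R\oplus Fy.
\end{equation}
Call the resulting distribution $P^{q,\lambda}$. If $q$ is a $\tT$-box, then $P^{q,\lambda}\in\cP(P_4^\tT)$.

\begin{lemma}\label{lem:construction}
Fix a no-signalling box $q$ whose $e_{ab}$ are not all zero. Then $P^{q,\lambda}$ has $D=0$. Its value of $M$ is continuous in $\lambda$, strictly increasing on $[0,\frac12]$ and zero at $\lambda=0$. As $\lambda\to0$,
\[
S=\big(2L\rho(q)+o(1)\big)\frac{M}{\log(1/M)}.
\]
\end{lemma}

\begin{proof}
Let $E:=X\oplus Y\oplus A\oplus B=F(x\oplus y)$, so that $\Pr[E=1|a,b]=\lambda e_{ab}$. Because of $R$, each of $X$ and $Y$ is uniform and independent of $(A,B,E)$. Hence $D=0$ and
\[
M=H(E|AB)=\sum_{a,b}\pi_a\pi_b\,h(\lambda e_{ab}).
\]
This has the stated properties. It also gives $M=(\sum w_{ab}+o(1))\lambda\log(1/\lambda)$, and so
\[
\frac M{\log(1/M)}=\Big(\sum w_{ab}+o(1)\Big)\lambda.
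\]
Similarly,
\begin{align*}
&H(X|AY)=H(B\oplus E|A)\\
&\quad=\sum_a\pi_a\,h\big(p+\lambda(\pi_0e_{a0}-\pi_1e_{a1})\big)\\
&\quad=h(p)+L\lambda(w_{00}+w_{10}-w_{01}-w_{11})+O(\lambda^2).
\end{align*}
The same formula with $w_{01}$ and $w_{10}$ exchanged holds for $H(Y|XB)$. Therefore $S=2L\lambda(w_{00}-w_{11})+O(\lambda^2)$.
\end{proof}

For small $\mu$ we can choose $\lambda$ so that $M=\mu$. Lemmas~\ref{lem:ratio} and~\ref{lem:construction} therefore give the lower bound on $f_\tT$ in Theorem~\ref{thm:sharp}. The upper bound has to cover all distributions and all alphabets, and is proved in Appendix~\ref{app:upper}.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n=4$]
Let $(\tT,\tT')$ be $(\cC,\qQ)$ or $(\qQ,\nS)$. By Lemma~\ref{lem:ratio} there is a $\tT'$-box $q$ with $\rho(q)>\kappa_\tT$. Consider $P^{q,\lambda}$ and set $\mu:=(1+\lambda)M$. Then $M<\mu$ and $D=0<\mu^2$. By Lemma~\ref{lem:construction} and Theorem~\ref{thm:sharp}, $S>f_\tT(\mu)$ for all sufficiently small $\lambda>0$.

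Fix such a $\lambda$ and the corresponding $\mu$, and define
\begin{equation}\label{eq:certificate}
\Phi:=\min\{\mu-M,\ \mu^2-D,\ S-f_\tT(\mu)\}.
\end{equation}
This is a continuous, piecewise linear function of the entropy vector. By the definition of $f_\tT$ it is non-positive on $\Gs(P_4^\tT)$, and hence on $\Gc(P_4^\tT)$. It is positive at ${\bf H}(P^{q,\lambda})\in\Gs(P_4^{\tT'})$.
\end{proof}

For example, the two-qubit box that maximally violates~\eqref{eq:chsh} has $e_{00}=\cos^2\frac\pi8$ and $e_{01}=e_{10}=e_{11}=\sin^2\frac\pi8$. It gives $\rho=2\sqrt2-2>\kappa_\cC$. In fact any violation is enough.

\begin{corollary}\label{cor:all}
A no-signalling box $q$ with binary inputs and outputs is nonlocal if and only if, after a suitable local relabelling, ${\bf H}(P^{q,\lambda})\notin\Gc(P_4^\cC)$ for all sufficiently small $\lambda>0$.
\end{corollary}

\begin{proof}
If $q$ is local, then $P^{q,\lambda}$ is classical for every relabelling. Otherwise, by Fine's theorem~\cite{Fine}, $q$ violates one of the eight CHSH inequalities, and a local relabelling turns this one into~\eqref{eq:chsh}. Then $\rho(q)>\kappa_\cC$ and the preceding proof applies.
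\end{proof}

Every entangled pure bipartite state violates the CHSH inequality~\cite{GP}. Each such state, together with shared randomness, therefore produces an entropy vector outside $\Gc(P_4^\cC)$.

The separation carries over to larger networks. Four observed nodes $A,X,Y,B$ form a \emph{Bell line} if, of their six pairs, precisely $\{A,X\}$, $\{X,Y\}$ and $\{Y,B\}$ have a common parent. A network is \emph{loop-free} if its underlying undirected graph has no cycle.

\begin{theorem}\label{thm:networks}
If a network $G$ contains a Bell line, then
\[
\Gc(G^\cC)\subsetneq\Gc(G^\qQ)\subsetneq\Gc(G^\nS).
\]
If $G$ is loop-free and contains no Bell line, then $\cP(G^\cC)=\cP(G^\qQ)=\cP(G^\nS)$.
\end{theorem}

The proof is in Appendix~\ref{app:networks}. The first part completes the proof of Theorem~\ref{thm:main}. The two parts together show that, in a loop-free network, the closed sets of entropy vectors differ exactly when the sets of distributions do.

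Our last result limits the size of the effect. Let $N_k$ be the number of intervals $[i,j]\subseteq[1,n]$ of at least three integers that contain $k$. For $n=4$ these numbers are $2,3,3,2$.

\begin{theorem}\label{thm:bits}
Let $v\in\Gc(P_n^\nS)$, and suppose that for each $k$ the entropy of $X_k$ conditioned on all other observed variables is at least $N_k$. Then $v\in\Gs(P_n^\cC)$.
\end{theorem}

The proof is in Appendix~\ref{app:bits}. No closure is needed in the conclusion. Thus, given any no-signalling distribution, appending $N_k$ private uniform bits to each $X_k$ makes its entropy vector exactly that of a classical distribution. In particular, all of $\Gc(P_n^\nS)$ lies within a bounded distance of $\Gs(P_n^\cC)$.

\section{Discussion}

The Shannon entropies of the settings and outcomes of a Bell experiment carry information about the physical nature of the common cause. They separate classical from quantum causes and quantum from post-quantum ones. Corollary~\ref{cor:all} shows that the completeness result of~\cite{Chaves2013} for the CHSH scenario has an analogue that needs no post-selection. Theorem~\ref{thm:networks} also covers the bilocality scenario~\cite{biloc}, with the settings treated as observed nodes, for which~\cite{linelike} likewise reported no separation.

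The certificates cannot be of the kind usually sought. Let $v\in\Gs(P_n^\nS)$, and let $v_0$ be the entropy vector of the private bits above. Theorem~\ref{thm:bits} shows that $mv+v_0$ is classical for every positive integer $m$, so $v$ is a limit of rescaled classical vectors $(mv+v_0)/m$. Hence no linear inequality certifies nonclassicality in $P_n$, and neither does any continuous homogeneous one. In this form the conclusion of~\cite{linelike} stands. Other results that deduce the equality of two entropic sets from their extremal rays should likewise be read as statements about the convex cones these sets generate.

Our certificate is a matter of principle and not a practical test. The violation is small, and we have not computed a numerical value of $\mu$ below which it occurs. It also relies on the sources being exactly independent, as the definition of a causal structure requires. A rare switch shared by all nodes would restore convexity.

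Networks with loops but no Bell line, such as the triangle and the square, are not covered by Theorem~\ref{thm:networks}. Nor do we know whether Corollary~\ref{cor:all} extends to more settings or outcomes. For post-selected entropies there is evidence that the corresponding statement fails with three outcomes~\cite{insufficiency}.

\appendix

\section{Proof of the upper bound in Theorem~\ref{thm:sharp}}\label{app:upper}

Consider a distribution in $\cP(P_4^\tT)$ with $M\leq\mu$ and $D\leq\mu^2$. We may assume $S\geq0$, since otherwise there is nothing to prove. Throughout, $\mu$ is sufficiently small, the constants in $O(\cdot)$ are absolute, and $o(1)$ is bounded by a function of $\mu$ alone that tends to $0$. In particular, nothing depends on the alphabets. The theory $\tT$ enters only in the last step, and until then we use just~\eqref{eq:ns}.

For $V\in\{A,X,Y,B\}$, let $m_V$ be the entropy of $V$ conditioned on the other three variables, so that $m_X=M$. Let
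\[
\eta_V:=H(V|\bar V)=H(V)-H(\bar V)
\]
be the entropy lost when $V$ is replaced by the bit $\bar V$. Write $p_A:=\Pr[\bA=1]$, $p_B:=\Pr[\bB=1]$ and $\xi:=2p-p_A-p_B$.

We first show that all four variables are nearly binary.

\begin{lemma}\label{lem:binary}
The following statements hold, as do those obtained by exchanging $(A,X)$ with $(B,Y)$.
\begin{enumerate}
\item[(i)] $m_A\leq3\mu$.
\item[(ii)] $\frac18\leq p_A\leq p+O(\mu^2)$.
\item[(iii)] $\Pr[\bX=0|\bA=a]=\frac12+O(\mu)$ for $a\in\{0,1\}$, and $\eta_X=O(\mu^2)$.
\item[(iv)] $\eta_A=O(\mu\log\frac1\mu)$ and $p_A=p+o(1)$.
\item[(v)] $\eta_A\leq3(p-p_A)+O(\mu^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have
\[
H(X|AY)-m_X=I(X:B|AY)\leq H(B)-m_B,
\]
and likewise $H(Y|XB)-m_Y\leq H(A)-m_A$. Hence
\[
0\leq S\leq m_X+m_Y-m_A-m_B.
\]
By~\eqref{eq:ns},
\begin{align*}
m_Y-m_X&=H(AYB)-H(AXB)\\
&=H(Y|B)-H(X|A)\leq D.
\end{align*}
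So $m_A+m_B\leq2\mu+\mu^2\leq3\mu$. The remaining parts use only this bound and $D\leq\mu^2$, which are symmetric between the two sides. In them we apply Lemma~\ref{lem:pad} with $W:=(Y,B)$, which is independent of $A$ and has $H(W)\leq2$.

(ii) Since $H(A)\leq h(p)+\mu^2<1$, we have $p_A<\frac12$. Then $h(p_A)\leq H(A)$ gives $p_A\leq p+O(\mu^2)$. By~\eqref{eq:pad1} and (i),
\[
h(p_A)+2p_A\geq h(p)-O(\mu)>0.8,
\]
because $h(p)>h(\frac14)>0.81$. As $h(\frac18)+\frac14<0.8$, it follows that $p_A\geq\frac18$.

(iii) By~\eqref{eq:pad3}, (i) and (ii), $\Pr[\bX=0]\leq\frac12+O(\mu)$. In the other direction, $\Pr[\bX=0]\geq2^{-H(X)}\geq\frac12-O(\mu^2)$. The first claim now follows from~\eqref{eq:pad2}. Moreover $H(\bX)=1-O(\mu^2)$, and $H(X)\leq1+\mu^2$ gives $\eta_X=O(\mu^2)$.

(iv) We have $H(A|\bX W)\leq m_A+\eta_X=O(\mu)$. So there is a guess $g(\bX,W)$ of $\bA$ that is wrong with probability $O(\mu)$. Call a value $w$ of $W$ bad if $g(\cdot,w)$ is constant. Given a bad value, the guess is wrong with probability at least $\frac18$, by (ii) and the independence of $\bA$ and $W$. Hence $W$ is bad with probability $O(\mu)$.

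For every other value, $g(\cdot,w)$ is a bijection of $\{0,1\}$. Inverting it recovers $\bX$ from $(\bA,W)$ whenever the guess is right. Fano's inequality therefore gives $H(\bX|\bA W)=O(\mu\log\frac1\mu)$, and
\begin{align*}
\eta_A=H(A|\bA W)&\leq H(A|\bX W)+H(\bX|\bA W)\\
&=O\big(\mu\log\tfrac1\mu\big).
\end{align*}
Consequently $h(p_A)=H(A)-\eta_A=h(p)+o(1)$, and so $p_A=p+o(1)$.

(v) We have $\eta_A\leq h(p)-h(p_A)+\mu^2$. If $p_A\leq p$, the claim follows because $h'\leq\log7<3$ on $[\frac18,\frac12]$. If $p_A>p$, then $\eta_A\leq\mu^2$, while $p-p_A=O(\mu^2)$ by (ii).
\end{proof}

Next we show that the four bits obey a parity relation, and bound the probability that it fails.

\begin{lemma}\label{lem:parity}
There is a constant $\sigma\in\{0,1\}$ such that the bit $E:=\bA\oplus\bX\oplus\bY\oplus\bB\oplus\sigma$ satisfies
\begin{equation}\label{eq:error}
\Pr[E=1]\leq(1+o(1))\frac{\mu+3\xi+O(\mu^2)}{\log(1/\mu)}.
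\end{equation}
\end{lemma}

\begin{proof}
Let $\bar M:=H(\bX|\bA\bY\bB)$. Then $\bar M\leq M+\eta_A+\eta_Y+\eta_B$, so Lemma~\ref{lem:binary} gives both
\[
\bar M=O\big(\mu\log\tfrac1\mu\big)\quad\text{and}\quad\bar M\leq\mu+3\xi+O(\mu^2).
\]
Each of the eight values $(a,y,b)$ of $(\bA,\bY,\bB)$ has probability
\[
P_{ayb}=\Pr[\bA=a]\Pr[\bB=b]\Pr[\bY=y|\bB=b]\geq\tfrac1{200}.
\]
Let $\delta_{ayb}\leq\frac12$ be the probability that the best guess of $\bX$ is wrong, given this value. Then $\bar M=\sum P_{ayb}\,h(\delta_{ayb})$. Hence $2\delta_{ayb}\leq200\bar M$, so $\delta_{ayb}=O(\mu\log\frac1\mu)$ and
\[
h(\delta_{ayb})\geq\delta_{ayb}\log\frac1{\delta_{ayb}}\geq(1-o(1))\,\delta_{ayb}\log\frac1\mu.
\]
The overall error probability $\sum P_{ayb}\delta_{ayb}$ is thus at most $(1+o(1))\bar M/\log(1/\mu)$. It remains to show that the best guess is $a\oplus y\oplus b\oplus\sigma$.

Given $\bA=a$ and $\bB=b$, the bit $\bX$ is nearly uniform, by~\eqref{eq:ns} and Lemma~\ref{lem:binary}(iii). The guess has error $o(1)$, so it must depend on $y$. It therefore has the form $y\oplus\sigma_{ab}$.

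Suppose that $\sigma_{0b}=\sigma_{1b}$ for some $b$. Then Fano's inequality gives $H(\bX|\bY,\bB=b)=o(1)$. We also have
\[
H(\bA|\bX\bY\bB)\leq m_A+\eta_X+\eta_Y+\eta_B=o(1),
\]
and $\Pr[\bB=b]\geq\frac18$. Hence
\begin{align*}
H(\bA)&=H(\bA|\bY,\bB=b)\\
&\leq H(\bA|\bX\bY,\bB=b)+H(\bX|\bY,\bB=b)=o(1).
\end{align*}
This contradicts Lemma~\ref{lem:binary}(ii). Exchanging the two sides shows in the same way that $\sigma_{a0}\neq\sigma_{a1}$ for each $a$. So $\sigma_{ab}=a\oplus b\oplus\sigma$ with $\sigma:=\sigma_{00}$.
\end{proof}

We can now bound $S$. Let $w'_{ab}:=\Pr[\bA=a,\bB=b,E=1]$. Given $\bA$ and $\bY$, the bit $\bX$ is determined by $\bB\oplus E$. Therefore
\[
H(X|AY)\leq H(\bX|\bA\bY)+\eta_X\leq H(\bB\oplus E)+O(\mu^2).
\]
The bit $\bB\oplus E$ equals $1$ with probability $p_B+w'_{00}+w'_{10}-w'_{01}-w'_{11}$. By concavity, $h(t)\leq h(p)+L(t-p)$ for all $t\in[0,1]$. Since $H(B)\geq h(p)-\mu^2$, we obtain
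\begin{multline*}
H(X|AY)-H(B)\\
\leq L(p_B-p+w'_{00}+w'_{10}-w'_{01}-w'_{11})+O(\mu^2).
\end{multline*}
Adding the corresponding bound on $H(Y|XB)-H(A)$ gives
\begin{equation}\label{eq:Sbound}
S\leq-L\xi+2L(w'_{00}-w'_{11})+O(\mu^2).
\end{equation}

The distribution of $(\bA,\bX,\bY,\bB)$ is again in $\cP(P_4^\tT)$. Relabelling each output according to the local input shows that the box with inputs $\bA,\bB$ and outputs $\bX\oplus\bA\oplus\sigma$ and $\bY\oplus\bB$ is a $\tT$-box. Its outputs differ exactly when $E=1$. By Lemma~\ref{lem:binary}(iv), its weights $w_{ab}$ satisfy $w'_{ab}=(1+o(1))w_{ab}$. Lemma~\ref{lem:ratio} then yields
\begin{equation}\label{eq:wbound}
w'_{00}-w'_{11}\leq(\kappa_\tT+o(1))\Pr[E=1],
\end{equation}
which holds trivially if $\Pr[E=1]=0$.

Combining~\eqref{eq:error}, \eqref{eq:Sbound} and~\eqref{eq:wbound}, we find
\[
S\leq\gamma\mu-(L-3\gamma)\xi+O(\mu^2),
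\]
where $\gamma=(2L\kappa_\tT+o(1))/\log(1/\mu)$ can be taken to depend only on $\mu$ and $\tT$. For small $\mu$ we have $0<L-3\gamma<L$, and $\xi\geq-O(\mu^2)$ by Lemma~\ref{lem:binary}(ii). Hence $S\leq\gamma\mu+O(\mu^2)$, which is the upper bound in~\eqref{eq:sharp}.\hfill$\square$

\section{Proof of Theorem~\ref{thm:networks}}\label{app:networks}

Suppose that $A,X,Y,B$ form a Bell line in $G$. The children of any source among these four nodes lie within one of the pairs $\{A,X\}$, $\{X,Y\}$ and $\{Y,B\}$. Grouping the sources accordingly shows that the marginal on the four nodes of a distribution in $\cP(G^\tT)$ is in $\cP(P_4^\tT)$. Dropping components of the entropy vector is continuous, so it maps $\Gc(G^\tT)$ into $\Gc(P_4^\tT)$.

Conversely, a distribution in $\cP(P_4^{\tT'})$ extends to one in $\cP(G^{\tT'})$ by making all other observed nodes constant. Apply this to the distributions $P^{q,\lambda}$ that separate $\tT$ from $\tT'$ in $P_4$. Their extensions have entropy vectors outside $\Gc(G^\tT)$, which proves the first part.

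Now let $G$ be loop-free with no Bell line. Delete all sources with fewer than two children, which changes none of the three sets of distributions. Call an observed node \emph{internal} if it has at least two remaining parents.

Suppose that some connected component contains two internal nodes, and choose two, $X$ and $Y$, at minimal distance. Any observed node on the path between them would be internal, so they share a parent. Another parent of $X$ has a child $A\neq X$, and another parent of $Y$ has a child $B\neq Y$. Since there is no cycle, the nodes $A,X,Y,B$ are distinct and form a Bell line, a contradiction.

So each component has at most one internal node. Take a distribution in $\cP(G^\nS)$. Different components are mutually independent, and we can treat them separately. A component without an internal node is a single observed node or a single source with its children, and any distribution on it is classical.

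If there is an internal node $Z$, every source of the component is a parent of $Z$, and every other observed node has exactly one parent. Group these other nodes by their parent. The groups are mutually independent. Let each source sample the values of its group and send them to the group and to $Z$. Let $Z$ then be sampled from its conditional distribution. This is a classical realisation.\hfill$\square$

\section{Proof of Theorem~\ref{thm:bits}}\label{app:bits}

We use the decomposition into extremal rays from~\cite[Appendix~A]{linelike}, and include a short derivation. For $J\subseteq[1,n]$ and $i<j$, define vectors
\begin{align*}
d_{ii}(J)&:={\bf 1}[i\in J],\\
d_{ij}(J)&:=|J\cap[i,j]|-{\bf 1}\big[[i,j]\subseteq J\big].
\end{align*}
The vector $d_{ii}$ is realised by a private uniform bit at $X_i$. To realise $d_{ij}$, take the sources to be uniform bits, and set $X_i=C_i$, $X_k=C_{k-1}\oplus C_k$ for $i<k<j$, and $X_j=C_{j-1}$. In both cases the remaining nodes are constant.

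Let $c_{kk}$ be the entropy of $X_k$ conditioned on all other observed variables. For $k<l$, let
\[
c_{kl}:=I(X_k:X_l|X_{k+1}\ldots X_{l-1}).
\]
These are linear functions of the entropy vector, and they are non-negative on $\Gc(P_n^\nS)$. Substitution shows that $c_{kl}(d_{ij})$ is $1$ if $(k,l)=(i,j)$ and $0$ otherwise.

The independences of $P_n^\nS$ make the entropy of any set equal to the sum of the entropies of its maximal intervals. The vectors with this property form a linear space of dimension at most $n(n+1)/2$. The $d_{ij}$ with $i\leq j$ are that many linearly independent elements, so they form a basis. Hence
\begin{equation}\label{eq:expansion}
v=\sum_{i\leq j}c_{ij}(v)\,d_{ij},\qquad c_{ij}(v)\geq0.
\end{equation}

The set $\Gs(P_n^\cC)$ is closed under addition, since independent strategies can be run in parallel. For every $c\geq0$ it contains $c\,d_{ii}$ and $c\,d_{i,i+1}$. These are realised by a private variable and by a shared variable of entropy $c$.

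For $j\geq i+2$ and $t\in[0,1]$, take the strategy for $d_{ij}$ and let $X_i$ be replaced by an erasure symbol with probability $1-t$, using private randomness. Any proper subset of $X_i,\ldots,X_j$ consists of independent uniform bits before the erasure. The resulting entropy vector is therefore
\[
t\,d_{ij}+h(t)\,d_{ii}+(1-t)\sum_{k=i+1}^jd_{kk}.
\]
Both $h(t)$ and $1-t$ are at most $1$. By adding private variables and an integer number of copies of $d_{ij}$, we find that
\begin{equation}\label{eq:padded}
c\,d_{ij}+\sum_{k=i}^jd_{kk}\in\Gs(P_n^\cC)\quad\text{for all }c\geq0.
\end{equation}

Sum~\eqref{eq:padded}, with $c=c_{ij}(v)$, over all pairs with $j\geq i+2$. The vector $d_{kk}$ appears $N_k$ times. By~\eqref{eq:expansion}, the difference between $v$ and this sum is
\[
\sum_ic_{i,i+1}(v)\,d_{i,i+1}+\sum_k\big(c_{kk}(v)-N_k\big)d_{kk}.
\]
All its coefficients are non-negative by assumption, so it is in $\Gs(P_n^\cC)$. Hence $v\in\Gs(P_n^\cC)$.\hfill$\square$

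\end{document}
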